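\documentclass[pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\cl}{\chi_{\mathrm{loc}}}
\newcommand{\Fl}{F_{\mathrm{loc}}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcK}{\mathcal{K}}

\begin{document}

\title{Detecting Phase Transitions of Local Hamiltonians via the Fisher Information Metric of Single-Qubit Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peaks of the quantum fidelity susceptibility $\chi_F$ locate phase transitions without an order parameter, but measurement data give direct access only to its classical counterpart. Kasatkin, Mozgunov, Ezzell, and Lidar showed that the two agree for ground states of real Hamiltonians, and differ on average by a factor of two for pure states measured in a Haar-random basis of the whole system. Later worst-case guarantees for randomized measurements still require entangling gates and states of approximately low rank. Here we show that locality of the Hamiltonian can replace these assumptions: it suffices to measure each qubit in its own random basis. For the nondegenerate ground state of any $k$-local Hamiltonian, which may be complex and frustrated, this retains a fraction $\Omega(\gamma)$ of $\chi_F$ in every direction, where $\gamma$ is the gap divided by the total interaction strength. The bound is optimal in $\gamma$ up to logarithms. It also holds for finite differences, and hence across level crossings. For Gibbs states on a lattice of any dimension, the fraction is $e^{-O(1+\beta)}$, independently of the system size and at every inverse temperature $\beta$, and an exponential dependence on $\beta$ is unavoidable. The fraction tends to one wherever the thermal $\chi_F$ per qubit diverges.
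\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Locating a phase transition from measurement data is difficult when the order parameter is unknown. One remedy is to track how quickly the state changes with the parameters of the Hamiltonian. This rate is the quantum fidelity susceptibility $\chi_F$, whose peaks mark phase boundaries~\cite{Zanardi}. A learning algorithm that receives only measurement outcomes estimates a different quantity, the classical fidelity susceptibility $\chi_{F_c}\le\chi_F$ of their distribution. Up to a factor of $4$, this is the Fisher information metric (FIM). A phase diagram built from the FIM is reliable only if the measurement retains enough of $\chi_F$.

Kasatkin \emph{et al.}~\cite{Kasatkin} proved two such guarantees. For the nondegenerate ground state of a real Hamiltonian family, the computational basis gives $\chi_{F_c}=\chi_F$. For any family of pure states, a Haar-random basis of the whole Hilbert space gives $\mathbb{E}\chi_{F_c}=\chi_F/2$ (see also Refs.~\cite{Hayashi,LuSha}). The first excludes complex couplings, the second requires an exponentially large circuit, and neither covers quantum systems at positive temperature.

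The second guarantee has since been extended to designs~\cite{ZhouChen,YangXiaoZhu,LiLiu}, to circuits of logarithmic or smaller depth~\cite{Du,Cho}, and to well-conditioned states of approximately low rank~\cite{ZhouChen,Cho}. Two obstacles limit this approach. At constant depth, there are pure-state families on $n$ qubits for which every readout retains only a fraction $\exp(-n^{\Omega(1)})$~\cite{Du}. For highly mixed states, even a Haar-random basis can retain an exponentially small fraction~\cite{ZhouChen}. Ref.~\cite{Du} asks which promises about the state permit shallower measurements. We show that no entangling gates are needed under the promise that is natural for phase transitions, namely that the state is a ground or Gibbs state of a local Hamiltonian.

Our first contribution concerns ground states. We prove that if a pure state produces nearly the same statistics as a ground state under random single-qubit measurements, then its excess energy is at most proportional to the \emph{classical infidelity} of the two distributions. Consequently, the retained fraction of $\chi_F$ is at least proportional to the normalized gap. It is inverse polynomial whenever the gap is, in every direction of Hilbert space. We assume nothing about geometry, frustration, or the reality of matrix elements.

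Our second contribution concerns Gibbs states of Hamiltonians of bounded degree. The same measurement retains a fraction of $\chi_F$ that is independent of $n$ at every fixed temperature, including critical ones. The part of $\chi_F$ that it misses is $O(n)$. Thus every superextensive peak appears in the data with the correct exponent and the correct amplitude. One ingredient here is a volume-independent lower bound on thermal fluctuations, a property established in Ref.~\cite{Convexity}. We prove the version we need, with explicit dependence on temperature.

The paper is organized as follows. Section~\ref{sec:results} defines the measurement, states the theorems, and gives examples showing that their dependence on the gap and the temperature is necessary. Section~\ref{sec:summary} discusses limitations and open problems. The Appendices contain the complete proofs and a review of related work.

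\section{Fidelity susceptibility of single-qubit measurements}
\label{sec:results}

\subsection{Definitions}

Let $\rho(\lambda)$ be a differentiable family of $n$-qubit states, and write $\partial=d/d\lambda$. We use a single parameter. Since it may describe any curve in a larger parameter space, our linear inequalities between susceptibilities are also matrix inequalities. The fidelity is $F(\rho,\sigma)=\norm{\sqrt\rho\sqrt\sigma}_1$, and $F(\rho(\lambda),\rho(\lambda+s))=1-\chi_Fs^2/2+o(s^2)$. For a pure state, and for a full-rank state with eigenvalues $p_m$, one has respectively~\cite{Kasatkin}
\begin{equation}
\label{eq:chiF}
\chi_F=\norm{\partial\psi}^2-|\braket{\psi|\partial\psi}|^2,
\qquad
\chi_F=\sum_{l,m}\frac{|(\partial\rho)_{lm}|^2}{2(p_l+p_m)}.
\end{equation}

In the \emph{local measurement}, each qubit is measured in an independent Haar-random basis of $\mathbb{C}^2$, and the bases are recorded with the results. An outcome is a product state $\ket{x}=\ket{x_1}\cdots\ket{x_n}$. Let $dx_i$ be twice the uniform probability measure on the Bloch sphere, and let $dx=\prod_idx_i$. Then $\int\proj{x}\,dx=I$, and the outcome density is $p_\rho(x)=\braket{x|\rho|x}$. The classical fidelity and its susceptibility are
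\begin{equation}
\Fl(\rho,\sigma)=\int\sqrt{p_\rho p_\sigma}\,dx,
\qquad
\cl=\frac14\int\frac{(\partial p_\rho)^2}{p_\rho}\,dx .
\end{equation}
Equivalently, $\cl$ is the average of $\chi_{F_c}$ over the random product basis. The \emph{Pauli measurement} is defined in the same way, with each basis drawn uniformly from $X$, $Y$, and $Z$.

\subsection{Ground states}

\begin{theorem}
\label{th:ground}
Let $H=\sum_jh_j$, where each Hermitian term $h_j$ acts on at most $k$ qubits, and let $J=\sum_j\norm{h_j}>0$. Let $\ket\psi$ be a ground state, with energy $E_0$. Then every pure state $\ket\phi$ satisfies
\begin{equation}
\label{eq:energy}
\braket{\phi|H|\phi}-E_0\le15\cdot12^k\,J\,\bigl[1-\Fl(\psi,\phi)\bigr].
\end{equation}
If the ground state is nondegenerate with gap $\Delta$, and $\gamma=\Delta/J$, then
\begin{equation}
\label{eq:ground}
1-\Fl(\psi,\phi)\ge\frac{\gamma}{15\cdot12^k}\bigl[1-F(\psi,\phi)^2\bigr],
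\qquad
\cl\ge\frac{2\gamma}{15\cdot12^k}\,\chi_F .
\end{equation}
The last bound holds at $\ket\psi$ for every differentiable family of pure states through $\ket\psi$.
\end{theorem}

\begin{proof}[Proof sketch]
We regard states as functions of $x$ and extend $H$ to all square-integrable functions without lowering its ground energy. The excess energy of $\phi$ is then bounded by a sum with one term for each $h_j$. That term is unchanged when we add to $\braket{x|\phi}/\braket{x|\psi}$ any function of the qubits outside the support of $h_j$. This reduces the problem to one on $k$ qubits.
\end{proof}

The complete proof is in Appendix~\ref{app:ground}. We make three remarks.

\begin{enumerate}
\item The point of Eq.~\eqref{eq:energy} is that it is linear in $1-\Fl$. Estimating each $h_j$ from the data gives a bound of order $J\sqrt{1-\Fl}$. That bound says nothing about susceptibilities, because the excess energy is of second order in the change of the state.

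\item The equality $\chi_{F_c}=\chi_F$ for real Hamiltonians gives no protection at a level crossing between two grid points. For example, the computational basis cannot distinguish the ground states of $H=X$ and $H=-X$~\cite{Kasatkin}. The first bound in Eq.~\eqref{eq:ground} needs a gap at only one of the two grid points, so it applies across a crossing.

\item The proof also gives a certification test. Choose $j$ with probability $\norm{h_j}/J$, apply the local measurement outside the support of $h_j$, and project the remaining qubits onto the conditional state of $\psi$. This test always accepts $\psi$. By Eq.~\eqref{eq:conditional} and linearity, it rejects any state $\sigma$ with probability at least $(\Tr\sigma H-E_0)/[2(1+4^k)J]$.
\end{enumerate}

For an extensive Hamiltonian with a constant gap, $\gamma$ is of order $1/n$. This loss disappears when the perturbation is local and $\chi_F$ is extensive. We say that a family has \emph{bounded degree} if
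\begin{equation}
\label{eq:family}
H(\lambda)=\sum_a\theta_a(\lambda)P_a,\qquad|\theta_a|\le1,
\qquad V:=\partial H=\sum_av_aP_a\neq0 .
\end{equation}
Here the $P_a$ are distinct non-identity Pauli strings of weight at most $k$, and each qubit lies in the support of at most $d$ of them. We write $\norm v^2=\sum_av_a^2$, which is $O(n)$ when the $v_a$ are bounded, and set
\begin{equation}
q=kd,\qquad R_\beta=(3^k+1)q+\tfrac23\beta q^2 .
\end{equation}

\begin{proposition}
\label{pr:extensive}
Let $\ket{\psi(\lambda)}$ be the nondegenerate ground state of a family of bounded degree, and let $\mcE=\braket{\partial\psi|H-E_0|\partial\psi}\ge\Delta\chi_F$. For the local or the Pauli measurement,
\begin{equation}
\label{eq:extensive}
\cl\ge\frac{\mcE^2}{2q\norm v\sqrt{\mcE}+R_0\norm v^2}.
\end{equation}
In particular, if $\Delta\chi_F\ge\epsilon\norm v^2$ with $0<\epsilon\le1$, then $\cl\ge\epsilon\Delta\chi_F/(2q+R_0)$.
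\end{proposition}

The proof is in Appendix~\ref{app:moments}. If $H$ is affine in $\lambda$, then $\mcE=-\partial^2E_0/2$. A divergence of the second derivative of the energy density therefore forces a divergence of $\cl/n$, whatever the gap.

\subsection{Gibbs states}

For a family of bounded degree, call two qubits adjacent if some $P_a$ acts on both. Let $B_i(r)$ be the ball of radius $r$ around qubit $i$ in the resulting graph. The graph has \emph{polynomial growth} if $|B_i(r)|\le(1+r)^D$ for a fixed integer $D\ge1$ and all $i$ and $r$. This includes finite-range interactions on a lattice of any dimension.

\begin{theorem}
\label{th:gibbs}
Let $\rho(\lambda)=e^{-\beta H(\lambda)}/\Tr e^{-\beta H(\lambda)}$, where $H(\lambda)$ has bounded degree and $0<\beta<\infty$. For the local or the Pauli measurement,
\begin{equation}
\label{eq:additive}
0\le\chi_F-\cl\le\tfrac14\beta^2R_\beta\norm v^2
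\end{equation}
and
\begin{equation}
\label{eq:ratio}
\cl\ge\kappa\,\chi_F,\qquad
\kappa=\begin{cases}
e^{-C(1+\beta)}&\text{on graphs of polynomial growth},\\
e^{-C(1+\beta)\ln(2+\beta)}&\text{on all graphs}.
\end{cases}
\end{equation}
The constant $C$ depends only on $k$, $d$, and, in the first case, $D$. If $V$ is diagonal in the computational basis, both bounds also hold for $\chi_{F_c}$ in that basis alone.
\end{theorem}

\begin{proof}[Proof sketch]
We use the single-shot estimate of $V$ as a test statistic. Its response to $\lambda$ is given by the Kubo--Mori variance $K$ of $V$, which also bounds $\chi_F$. Its variance exceeds $K$ by at most $R_\beta\norm v^2$, because only nearby pairs of terms contribute to the excess. This gives Eq.~\eqref{eq:additive}. For Eq.~\eqref{eq:ratio}, we show that $K$ is at least a constant times $\norm v^2$.
\end{proof}

The complete proof is in Appendices~\ref{app:moments} and~\ref{app:variance}. It assumes no decay of correlations, so it applies at critical points and at phase coexistence. It also covers transitions driven by temperature, since changing $\beta$ is equivalent to taking $V\propto H$.

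The two bounds serve different purposes. Equation~\eqref{eq:ratio} says that no direction in the phase diagram is hidden. Equation~\eqref{eq:additive} says that
\begin{equation}
\chi_F/n\to\infty\quad\Longrightarrow\quad\cl/\chi_F\to1
\end{equation}
whenever $\beta$ and the $v_a$ stay bounded. A Haar-random basis of the whole system admits no bound like Eq.~\eqref{eq:ratio}: already at $H=0$ it gives $\mathbb{E}\chi_{F_c}=\chi_F/(2^n+1)$~\cite{ZhouChen}.

\subsection{Measurements in a fixed list of bases}

The basis need not be redrawn for every shot.

\begin{corollary}
\label{co:fixed}
Consider a family with $M$ parameters and a grid of $G$ points. Suppose that $\cl\ge\kappa\chi_F$ at each of them, as provided by Theorem~\ref{th:ground} or~\ref{th:gibbs}. Draw $L\ge8\kappa^{-1}\ln(MG/\delta)$ random product bases once, and use them equally often. With probability at least $1-\delta$, the resulting data satisfy $\chi_{F_c}\ge\kappa\chi_F/2$ at every grid point and in every direction.
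\end{corollary}

\begin{proof}
Fix a grid point and let $\chi^{(l)}$ be the susceptibility matrix of the $l$th basis. On the range of $\chi_F$, the matrices $X_l=\chi_F^{-1/2}\chi^{(l)}\chi_F^{-1/2}$ are independent and satisfy $0\le X_l\le I$ and $\mathbb{E}X_l\ge\kappa I$. By the matrix Chernoff bound~\cite{Tropp}, the smallest eigenvalue of $\sum_lX_l$ is below $L\kappa/2$ with probability at most $Me^{-L\kappa/8}$. A union bound over the grid completes the proof.
\end{proof}

For Gibbs states on a given grid, the number of bases is therefore independent of $n$.

\subsection{Example illustrating the dependence on the gap}

We show that the linear dependence on $\gamma$ in Theorem~\ref{th:ground} is optimal up to logarithms, using a weighted version of Kitaev's unary clock~\cite{Kitaev}. Take $n$ large and $\delta=e^{-n/18}$. Let $\ket{\psi}=\sum_{t=0}^na_t\ket{1^t0^{n-t}}$, where $a_t=\sqrt\delta$ for $0<t<n$, and $a_0=a_n>0$ is fixed by normalization. Let $\ket{e_t}$ be the unit vector proportional to $a_t\ket0-a_{t-1}\ket1$, and set
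\begin{equation}
H=\sum_{t=1}^{n-1}\proj{01}_{t,t+1}+\sum_{t=1}^n\proj{1}_{t-1}\otimes\proj{e_t}_t\otimes\proj{0}_{t+1},
\end{equation}
omitting the factors on qubits $0$ and $n+1$. Then $k=3$, $J<2n$, and $H\ket\psi=0$.

The second sum conserves the number of substrings $01$, so $H\ge1$ on the span of the strings that contain one. A vector $\sum_ta_tg_t\ket{1^t0^{n-t}}$ has energy
\begin{equation}
\sum_{t=1}^n\frac{a_{t-1}^2a_t^2}{a_{t-1}^2+a_t^2}|g_t-g_{t-1}|^2
\ge\frac{\delta}{2n}\max_t|g_t-g_0|^2
\ge\frac{\delta}{2n}\sum_ta_t^2|g_t-g_0|^2 .
\end{equation}
The last sum is at least the squared distance of the vector from $\mathbb{C}\psi$. Hence $\gamma\ge\delta/(4n^2)$.

The family $e^{i\lambda Z_1}He^{-i\lambda Z_1}$ has $\ket{\partial\psi}=iZ_1\ket\psi$ at $\lambda=0$, and $\chi_F=1-(n-1)^2\delta^2\ge1/2$. Subtracting $is(x)\braket{x|\psi}$ from $\braket{x|\partial\psi}$, with $s$ real, does not change $\partial p_\rho(x)$. Therefore
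\begin{equation}
\cl\le\int\bigl|\braket{x|Z_1|\psi}-s(x)\braket{x|\psi}\bigr|^2dx .
\end{equation}
Choose $s(x)$ to be the sign of $\sum_i\braket{x|Z_i|x}$. In the state $\ket{0^n}$, the summands are independent, lie in $[-1,1]$, and have mean $1/3$. By Hoeffding's inequality, $s\ne1$ with probability at most $\delta$. The state $\ket{1^n}$ is symmetric, and the rest of $\psi$ has norm at most $\sqrt{n\delta}$. The triangle inequality gives $\sqrt{\cl}\le4\sqrt\delta+2\sqrt{n\delta}$. By Theorem~\ref{th:ground}, $\gamma=O(n\delta)$, so $n=\Theta(\ln(1/\gamma))$ and
\begin{equation}
\cl/\chi_F=O(n^3\gamma)=O\bigl(\gamma\ln^3(1/\gamma)\bigr).
\end{equation}

\subsection{Example illustrating the dependence on temperature}

Take one qubit with $H=-\lambda\,\hat u\cdot\vec\sigma$ at $\lambda=1$, where $\hat u$ is a unit vector. With $m=\tanh\beta\lambda$, we have $\chi_F=(\partial m)^2/[4(1-m^2)]$ and
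\begin{equation}
\frac{\cl}{\chi_F}=(1-m^2)\int_{-1}^1\frac{z^2\,dz}{2(1+mz)}\le(1-m^2)\frac{\beta}{m}=\frac{2\beta}{\sinh2\beta}.
\end{equation}
The ratio is the same for $n$ independent copies of this qubit. Thus the first case of Eq.~\eqref{eq:ratio} is optimal up to the value of $C$.

No other fixed measurement of this qubit does better for all $\hat u$. Refining a measurement into rank-one elements cannot decrease its FIM, and the average of the refined susceptibility over $\hat u$ equals $\cl$.

\section{Summary and Outlook}
\label{sec:summary}

We have shown that the FIM of random single-qubit measurements controls the quantum fidelity susceptibility of local Hamiltonians. This extends the justification for FIM phase diagrams in Ref.~\cite{Kasatkin} to complex Hamiltonians without entangling measurements, to level crossings, and to positive temperatures.

The results have three limitations. First, Theorem~\ref{th:ground} gives only a fraction $\Omega(1/n)$ for a lattice model with a constant gap. Proposition~\ref{pr:extensive} removes this loss for local perturbations with extensive $\chi_F$, but we do not know whether it can be removed in all directions. Our example does not decide this, since its gap closes. Second, the proof of Theorem~\ref{th:ground} uses the continuous distribution of bases and does not apply to the Pauli measurement. Third, we do not know whether the factor $\ln(2+\beta)$ in Eq.~\eqref{eq:ratio} is needed on general graphs.

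Our theorems concern the information present in the data. How many samples a learning algorithm needs to extract it is a separate question.

\appendix

\section{Proof of Theorem~\ref{th:ground}}
\label{app:ground}

Fix a measurable choice of phase for each $\ket{x_i}$, and write $\xi(x)=\braket{x|\xi}$ for a vector $\ket\xi$. Then $\int|\xi(x)|^2dx=\norm\xi^2$ and $|\xi(x)|\le\norm\xi$. We need two lemmas.

\begin{lemma}
\label{lm:few}
Let $\psi\ne0$ and $\phi$ be vectors on $k$ qubits, not necessarily normalized. Then
\begin{align}
\int\frac{dx}{|\psi(x)|}&\le\frac{4^k}{\norm\psi},\label{eq:inverse}\\
\min_{c\in\mathbb{C}}\norm{\phi-c\psi}^2&\le3^{k+1}\int\bigl(|\phi(x)|-|\psi(x)|\bigr)^2dx .\label{eq:retrieval}
\end{align}
In particular, $\psi(x)\ne0$ for almost every $x$.
\end{lemma}

\begin{proof}
Let $s_0,s_1$ be the Schmidt coefficients of $\psi$ between the first qubit and the others. The partial inner product $\braket{x_1|\psi}$ has squared norm $s_0^2t+s_1^2(1-t)$, where $t$ is uniform on $[0,1]$ when $x_1$ is uniform. Therefore
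\begin{equation}
\int\frac{dx_1}{\norm{\braket{x_1|\psi}}}=\frac4{s_0+s_1}\le\frac4{\norm\psi}.
\end{equation}
Applying this to one qubit at a time proves Eq.~\eqref{eq:inverse}.

For Pauli strings $P$ and $P'$, we have $\int\braket{x|P|x}\braket{x|P'|x}dx=2^k3^{-|P|}\delta_{PP'}$, where $|P|$ is the weight. Every Hermitian $X$ thus satisfies
\begin{equation}
\label{eq:frame}
\int\braket{x|X|x}^2dx\ge3^{-k}\Tr X^2 .
\end{equation}
Take $X=\proj\phi-\proj\psi$. Write $a=\norm\phi$, $b=\norm\psi$, and $|\braket{\psi|\phi}|^2=a^2b^2(1-s^2)$ with $0\le s\le1$. The left side of Eq.~\eqref{eq:retrieval} equals $a^2s^2$, and
\begin{equation}
\Tr X^2=(a^2-b^2)^2+2a^2b^2s^2\ge s^2(a^4+b^4)\ge\tfrac13a^2s^2(a+b)^2 .
\end{equation}
The last step uses $a^2(a+b)^2\le2a^4+2a^2b^2\le3a^4+b^4$. On the other hand,
$\braket{x|X|x}^2\le(a+b)^2(|\phi(x)|-|\psi(x)|)^2$.
Inserting both bounds into Eq.~\eqref{eq:frame} proves Eq.~\eqref{eq:retrieval}.
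\end{proof}

The map $\xi\mapsto\xi(\cdot)$ identifies the Hilbert space of qubit $i$ with a two-dimensional subspace $\mcK_i\subset L^2(dx_i)$. Let $S_j$ be a nonempty set of at most $k$ qubits on which $h_j$ acts. Define $\tilde h_j$ on $\bigotimes_{i\in S_j}L^2(dx_i)$ to equal $h_j$ on $\bigotimes_{i\in S_j}\mcK_i$, and to equal the scalar $\norm{h_j}$ on the orthogonal complement. It acts trivially on the other variables. Thus $\norm{\tilde h_j}=\norm{h_j}$, and $\tilde h_j$ agrees with $h_j$ on qubit states.

\begin{lemma}
\label{lm:extension}
$\sum_j\tilde h_j\ge E_0$ on all of $L^2(dx)$.
\end{lemma}

\begin{proof}
The space $L^2(dx)$ is the orthogonal sum, over sets $T$ of qubits, of the spaces $\bigl(\bigotimes_{i\notin T}\mcK_i\bigr)\otimes\bigl(\bigotimes_{i\in T}\mcK_i^\perp\bigr)$. On each of them, $\sum_j\tilde h_j$ acts as $H_T\otimes I$, where
\begin{equation}
H_T=\sum_{j:\,S_j\cap T=\emptyset}h_j+\sum_{j:\,S_j\cap T\ne\emptyset}\norm{h_j}
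\end{equation}
acts on the qubits outside $T$. Viewed as an operator on all $n$ qubits, $H_T\ge H\ge E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ground}]
Let $f(x)=\phi(x)/\psi(x)$. Both $f\psi=\phi$ and $\bar f\psi$ are unit vectors in $L^2(dx)$, although the second need not be a qubit state. Define
\begin{equation}
\label{eq:Dj}
D_j=\braket{f\psi|\tilde h_j|f\psi}+\braket{\bar f\psi|\tilde h_j|\bar f\psi}
-2\real\int|f(x)|^2\,\overline{\psi(x)}\,(h_j\psi)(x)\,dx .
\end{equation}
The integral converges absolutely by Eq.~\eqref{eq:inverse} for $n$ qubits. Since $H\psi=E_0\psi$, these integrals sum over $j$ to $E_0\int|\phi|^2dx=E_0$. By Lemma~\ref{lm:extension}, the middle terms sum to at least $E_0$. Hence
\begin{equation}
\label{eq:sumD}
\braket{\phi|H|\phi}-E_0\le\sum_jD_j .
\end{equation}

Fix $j$ and write $x=(z,y)$, where $z$ contains the variables in $S_j$. Let $\psi_y=\braket{y|\psi}$ and $\phi_y=\braket{y|\phi}$. These are vectors on $S_j$, and $\psi_y\ne0$ for almost every $y$. Put $w(z)=\overline{\psi_y(z)}\,(h_j\psi_y)(z)$. Then $D_j=\int D_{j,y}(f(\cdot,y))\,dy$, where for a function $g(z)$ we set
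\begin{equation}
D_{j,y}(g)=\braket{g\psi_y|\tilde h_j|g\psi_y}+\braket{\bar g\psi_y|\tilde h_j|\bar g\psi_y}-2\real\int|g|^2w\,dz .
\end{equation}
If we replace $g$ by $g+c$ with $c\in\mathbb{C}$, the three terms change by
\begin{equation}
\real\int(2c\bar g+|c|^2)w\,dz,\qquad
\real\int(2\bar cg+|c|^2)w\,dz,\qquad
-2\real\int(c\bar g+\bar cg+|c|^2)w\,dz .
\end{equation}
These changes add up to zero. We may therefore replace $f(\cdot,y)$ by $g=\zeta/\psi_y$, where $\zeta=\phi_y-c\psi_y$ and $c$ is arbitrary. Both $g\psi_y$ and $\bar g\psi_y$ have norm $\norm\zeta$, so
\begin{equation}
D_{j,y}(g)\le2\norm{h_j}\norm\zeta^2+2\int\frac{|\zeta(z)|^2\,|(h_j\psi_y)(z)|}{|\psi_y(z)|}\,dz
\le2(1+4^k)\norm{h_j}\norm\zeta^2 .
\end{equation}
Here we used $|\zeta(z)|\le\norm\zeta$, $|(h_j\psi_y)(z)|\le\norm{h_j}\norm{\psi_y}$, and Eq.~\eqref{eq:inverse}. Together with Eq.~\eqref{eq:sumD}, this gives
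\begin{equation}
\label{eq:conditional}
\braket{\phi|H|\phi}-E_0\le2(1+4^k)\sum_j\norm{h_j}\int\min_{c}\norm{\phi_y-c\psi_y}^2\,dy .
\end{equation}
By Eq.~\eqref{eq:retrieval}, each integral is at most $3^{k+1}\int(|\phi|-|\psi|)^2dx=2\cdot3^{k+1}(1-\Fl)$. Since $4(1+4^k)3^{k+1}\le15\cdot12^k$ for $k\ge1$, Eq.~\eqref{eq:energy} follows.

The first bound in Eq.~\eqref{eq:ground} follows from $\braket{\phi|H|\phi}-E_0\ge\Delta(1-F^2)$. For the second, take $\phi=\psi(\lambda+s)$, divide by $s^2$, and let $s\to0$. We have $(1-F^2)/s^2\to\chi_F$. Moreover, $(|\phi(x)|-|\psi(x)|)/s$ is uniformly bounded and converges almost everywhere to $\partial\sqrt{p_\rho(x)}$. Dominated convergence gives $(1-\Fl)/s^2\to\cl/2$.
\end{proof}

\section{Proofs of Proposition~\ref{pr:extensive} and Theorem~\ref{th:gibbs}}
\label{app:moments}

We work at a fixed value of $\lambda$, and write $\ev X=\Tr\rho X$ and $\Var V=\ev{V^2}-\ev V^2$. The support of each $P_a$ overlaps those of at most $q$ terms, including itself.

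\begin{lemma}
\label{lm:moments}
For the local or the Pauli measurement,
\begin{equation}
\label{eq:CR}
4\cl\ge\frac{(\Tr V\partial\rho)^2}{\Var V+R_0\norm v^2}.
\end{equation}
If $V$ is diagonal, the same holds for the computational basis. Moreover,
\begin{equation}
\label{eq:double}
\norm{[V,[H,V]]}\le8q^2\norm v^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use the classical-shadow estimators~\cite{HKP} $\hat P_a(x)=3^{|P_a|}\braket{x|P_a|x}$ and $\hat V=\sum_av_a\hat P_a$. For a single-qubit Pauli matrix $\sigma$, both measurements satisfy
\begin{equation}
\int\braket{x_i|\sigma|x_i}\proj{x_i}\,dx_i=\sigma/3,\qquad
\int\braket{x_i|\sigma|x_i}^2\proj{x_i}\,dx_i=I/3 .
\end{equation}
Thus $\mathbb{E}\hat P_a=\ev{P_a}$ and $\mathbb{E}\hat P_a^2\le3^k$ in every state. For disjoint supports, $\mathbb{E}\hat P_a\hat P_b=\ev{P_aP_b}$. For overlapping supports, these two quantities differ by at most $3^k+1$. The sum of $|v_av_b|$ over overlapping pairs is at most $q\norm v^2$, so $\Var\hat V\le\Var V+R_0\norm v^2$. Equation~\eqref{eq:CR} now follows from the Cauchy--Schwarz inequality,
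\begin{equation}
(\Tr V\partial\rho)^2=\Bigl(\int(\hat V-\mathbb{E}\hat V)\,\partial p_\rho\,dx\Bigr)^2\le4\cl\Var\hat V .
\end{equation}
If $V$ is diagonal, take $\hat V$ to be its measured value, whose variance is $\Var V$.

The commutator $[P_a,[P_c,P_b]]$ has norm at most $4$. It vanishes unless $c$ overlaps $b$ and $a$ overlaps $b$ or $c$. For fixed $a$, or for fixed $b$, there are at most $2q^2$ such triples. Using $|v_av_b|\le(v_a^2+v_b^2)/2$ gives Eq.~\eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:extensive}]
Differentiating the eigenvalue equation gives $(H-E_0)\ket{\partial\psi}=-(V-\ev V)\ket\psi$. Let $m_l=\braket{\partial\psi|(H-E_0)^l|\partial\psi}$. Then $m_1=\mcE$, $\Tr V\partial\rho=-2\mcE$, and $m_2=\Var V$. By Eq.~\eqref{eq:double}, $m_3=\ev{[V,[H,V]]}/2\le4q^2\norm v^2$. Hence $\Var V\le\sqrt{m_1m_3}\le2q\norm v\sqrt\mcE$, and Eq.~\eqref{eq:CR} gives Eq.~\eqref{eq:extensive}. Under the additional hypothesis, $\norm v^2\le\mcE/\epsilon$, so the denominator is at most $(2q+R_0)\mcE/\epsilon$.
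\end{proof}

For Gibbs states we also need the following lemma, which is proven in Appendix~\ref{app:variance}.

\begin{lemma}
\label{lm:variance}
In the setting of Theorem~\ref{th:gibbs}, $\Var V\ge\kappa_1\norm v^2$, where $\kappa_1$ has the form given for $\kappa$ in Eq.~\eqref{eq:ratio}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:gibbs}]
Work in an eigenbasis of $H$, with energies $E_m$ and Gibbs weights $p_m$. Let $W=V-\ev V$ and $u_{lm}=\beta(E_l-E_m)/2$. Let $L_{lm}=(p_l-p_m)/(\ln p_l-\ln p_m)$, with $L_{lm}=p_l$ when $p_l=p_m$. Then
\begin{equation}
(\partial\rho)_{lm}=-\beta L_{lm}W_{lm},\qquad
\frac{p_l+p_m}2=L_{lm}\,u_{lm}\coth u_{lm}\ge L_{lm}.
\end{equation}
Define the Kubo--Mori variance $K=\sum_{l,m}L_{lm}|W_{lm}|^2$. It follows from Eq.~\eqref{eq:chiF} that
\begin{equation}
\label{eq:K}
\Tr V\partial\rho=-\beta K,\qquad\chi_F\le\beta^2K/4 .
\end{equation}
We also have
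\begin{equation}
\Var V=\sum_{l,m}L_{lm}|W_{lm}|^2u_{lm}\coth u_{lm},\qquad
\sum_{l,m}L_{lm}|W_{lm}|^2u_{lm}^2=\frac\beta4\ev{[V,[H,V]]}\le2\beta q^2\norm v^2 .
\end{equation}
The inequalities $u\coth u\le1+u^2/3$ and $u\coth u\le1+|u|$ now give the standard comparisons~\cite{Harris,FalkBruch}
\begin{equation}
\label{eq:FB}
\Var V\le K+\tfrac23\beta q^2\norm v^2,\qquad
\Var V\le K+q\norm v\sqrt{2\beta K}.
\end{equation}
Combining the first of these with Eqs.~\eqref{eq:CR} and~\eqref{eq:K}, we obtain
\begin{equation}
\label{eq:master}
\cl\ge\frac{\beta^2K}4\,\frac K{K+R_\beta\norm v^2}.
\end{equation}
The right side is at least $\beta^2(K-R_\beta\norm v^2)/4$. With Eq.~\eqref{eq:K} and $\cl\le\chi_F$, this proves Eq.~\eqref{eq:additive}.

By Lemma~\ref{lm:variance}, one of the two terms in the second bound of Eq.~\eqref{eq:FB} is at least $\kappa_1\norm v^2/2$. Hence $K\ge\kappa_2\norm v^2$, where $\kappa_2=\min\{\kappa_1/2,\kappa_1^2/(8\beta q^2)\}$. Equation~\eqref{eq:master} gives $\cl\ge\chi_F\,\kappa_2/(\kappa_2+R_\beta)$, which is Eq.~\eqref{eq:ratio} after increasing $C$. The measurement entered only through Eq.~\eqref{eq:CR}, so the statement for diagonal $V$ follows as well.
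\end{proof}

\section{Proof of Lemma~\ref{lm:variance}}
\label{app:variance}

We construct an operator $Q$ that is correlated with $V$ and has fluctuations of order $\norm v$, even when $\rho$ has long-range correlations. The Cauchy--Schwarz inequality then gives the lemma. Throughout, $C$ denotes constants that depend only on $k$, $d$, and $D$, and may change between lines.

\subsection{Norms for quasi-local operators}

Let $N(r)=(1+r)^D$ in the case of polynomial growth, and $N(r)=(1+q)^r$ otherwise. In both cases $|B_i(r)|\le N(r)$, $N(r)\ge1+r$, and $N(r+s)\le N(r)N(s)$. Define
\begin{equation}
\norm X_{i,m}=\inf\Bigl\{\sum_{r\ge0}N(r)^m\norm{X_r}:\ X=\sum_rX_r,\ X_r\text{ supported in }B_i(r)\Bigr\}.
\end{equation}
This norm is submultiplicative, invariant under adjoints, nondecreasing in $m$, and at least $\norm X$. We need three estimates.

First, operators supported in $B_i(r)$ and $B_j(s)$ commute unless $\dist(i,j)\le r+s$. Hence
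\begin{equation}
\label{eq:pair}
\norm{[X,Y]}\le\frac{2\norm X_{i,3}\norm Y_{j,3}}{N(\dist(i,j))^3},\qquad
\sum_j\frac1{N(\dist(i,j))^3}\le\sum_{r\ge0}\frac1{N(r)^2}\le2 .
\end{equation}

Second, let $s_i(r)$ be the sum of $|v_a|$ over the terms that meet $B_i(r)$, and let $M_i=\sup_rs_i(r)/N(r)^2$. At most $dN(r)$ terms meet a given ball, and a given term meets $B_i(r)$ for at most $kN(r)$ values of $i$. Thus $\sum_is_i(r)^2\le qN(r)^2\norm v^2$. If $X_r$ is supported in $B_i(r)$, then $[X_r,V]$ is supported in $B_i(r+1)$ and has norm at most $2s_i(r)\norm{X_r}$. Therefore
\begin{equation}
\label{eq:withV}
\norm{[X,V]}_{i,3}\le CM_i\norm X_{i,5},\qquad\sum_iM_i^2\le2q\norm v^2 .
\end{equation}

Third, let $X$ be supported in $B_i(1)$ and let $X(t)=e^{iHt}Xe^{-iHt}$. For $r\ge1$, let $X^{(r)}(t)$ be its evolution under the terms of $H$ contained in $B_i(r)$. The Lieb--Robinson bound~\cite{LR,HHKL} states that for each $\mu>0$ there is a constant $c=c(\mu,k,d)$ such that
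\begin{equation}
\norm{X(t)-X^{(r)}(t)}\le c\norm Xe^{c|t|-\mu r}.
\end{equation}
Choose $e^\mu=2N(1)^5$ and $r_0=1+\lceil c|t|/\mu\rceil$, and write
\begin{equation}
X(t)=X^{(r_0)}(t)+\sum_{r\ge r_0}\bigl[X^{(r+1)}(t)-X^{(r)}(t)\bigr].
\end{equation}
The term with index $r$ contributes at most $2c\norm XN(r_0+1)^52^{r_0-r}$ to $\norm{X(t)}_{i,5}$. Summing gives
\begin{equation}
\label{eq:growth}
\norm{X(t)}_{i,5}\le C\norm X\,\Gamma(t),
\end{equation}
where $\Gamma(t)=(1+|t|)^{5D}$ for polynomial growth, and $\Gamma(t)=e^{C|t|}$ otherwise.

\subsection{Filtered single-qubit operators}

Let $A$ be a Pauli matrix on qubit $i$. For a filter $\Phi$ with $\Phi(0)=1$ and a bandwidth $\Omega\ge1$, define in the energy basis
\begin{equation}
\tilde A_{lm}=\Phi\Bigl(\frac{E_l-E_m}\Omega\Bigr)A_{lm},\qquad
\tilde A'=\rho^{-1}\tilde A\rho .
\end{equation}
By Fourier inversion, $\tilde A=\int g_0(\tau)A(\tau/\Omega)\,d\tau$ and $\tilde A'=\int g_{\beta\Omega}(\tau)A(\tau/\Omega)\,d\tau$, where
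\begin{equation}
g_s(\tau)=\frac1{2\pi}\int e^{su}\Phi(u)e^{-iu\tau}du,\qquad\int g_0(\tau)\,d\tau=1 .
\end{equation}

For polynomial growth, let $\Phi$ be a fixed smooth function supported in $[-1,1]$. Integration by parts gives
\begin{equation}
|g_s(\tau)|\le C\Lambda(s)(1+|\tau|)^{-5D-3},\qquad\Lambda(s)=e^{2s}.
\end{equation}
In the general case, let $\Phi(u)=\exp(1-\cosh u)$. Shift the contour to $\operatorname{Im}u=-\operatorname{sgn}\tau$ and use $|\Phi(u\pm i)|\le\exp(1-\frac12\cosh u)$. This gives
\begin{equation}
|g_s(\tau)|\le C\Lambda(s)e^{-|\tau|},\qquad\Lambda(s)=e^{C(1+s)\ln(2+s)}.
\end{equation}

In both cases, $\int|g_s(\tau)|(1+|\tau|)\Gamma(\tau/\Omega)\,d\tau\le C\Lambda(s)$, uniformly for all $\Omega$ above a constant. Apply Eq.~\eqref{eq:growth} to $A$ and to $A(t)-A=\int_0^t(i[H,A])(t')\,dt'$. Since $[H,A]$ is supported in $B_i(1)$ and has norm at most $2d$, we obtain
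\begin{equation}
\label{eq:filter}
\norm{\tilde A}_{i,5}\le C,\qquad
\norm{\tilde A-A}_{i,5}\le C/\Omega,\qquad
\norm{\tilde A'}_{i,5}\le C\Lambda(\beta\Omega).
\end{equation}

\subsection{A lower bound near each qubit}

Let $A$ range over all $3n$ single-qubit Pauli matrices, and put
\begin{equation}
Y_A^0=[A,V],\qquad Y_A=[\tilde A,V],\qquad
w_A^2=2^{-n}\Tr\bigl(Y_A^{0\dagger}Y_A^0\bigr)=4\sum_{a:\,P_aA=-AP_a}v_a^2 .
\end{equation}
Each $P_a$ anticommutes with at least two of the $A$, so $\sum_Aw_A^2\ge8\norm v^2$. The last sum in the definition of $w_A$ has at most $d$ terms, so $\norm{Y_A^0}\le\sqrt d\,w_A$.

By Eqs.~\eqref{eq:withV} and~\eqref{eq:filter}, $\sum_A\norm{Y_A-Y_A^0}^2\le C\norm v^2/\Omega^2$. We fix $\Omega$ to be a constant for which this is at most $\norm v^2$. In particular, $\Omega$ does not depend on $\beta$. Let $\mathcal G$ be the set of $A$ with $w_A>0$ and $\norm{Y_A-Y_A^0}\le w_A/2$. The other $A$ contribute at most $4\norm v^2$ to $\sum_Aw_A^2$, so
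\begin{equation}
\label{eq:good}
\sum_{A\in\mathcal G}w_A^2\ge4\norm v^2 .
\end{equation}

Fix $A\in\mathcal G$, acting on qubit $i$. The average of $U^\dagger Y_A^{0\dagger}Y_A^0U$ over Pauli strings $U$ on $B_i(1)$ is $w_A^2I$. Hence for some such $U$, the state $\sigma=U\rho U^\dagger$ satisfies $\Tr(\sigma Y_A^{0\dagger}Y_A^0)\ge w_A^2$. The triangle inequality gives $\Tr(\sigma Y_A^\dagger Y_A)\ge w_A^2/4$ and $\norm{Y_A}\le2\sqrt d\,w_A$. Thus $\Pi=Y_A^\dagger Y_A/(4dw_A^2)$ satisfies $0\le\Pi\le I$ and $\Tr\sigma\Pi\ge1/(16d)$.

The states $\sigma$ and $\rho$ have equal entropy, and $U$ overlaps at most $dq$ terms of $H$. Their relative entropy is therefore $\beta\Tr[(\sigma-\rho)H]\le2\beta dq$. Relative entropy cannot increase under the measurement $\{\Pi,I-\Pi\}$, so
\begin{equation}
2\beta dq\ge(\Tr\sigma\Pi)\ln\frac1{\ev\Pi}-\ln2 .
\end{equation}
It follows that
\begin{equation}
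\label{eq:signal}
\ev{Y_A^\dagger Y_A}\ge e^{-C(1+\beta)}w_A^2\qquad\text{for all }A\in\mathcal G .
\end{equation}

\subsection{Summing over the qubits}

Define $Q=\sum_{A\in\mathcal G}Q_A$, where $Q_A=Y_A^\dagger\tilde A-\tilde A'Y_A^\dagger$. Since $\rho\tilde A'=\tilde A\rho$, cyclicity of the trace gives, for every operator $X$,
\begin{equation}
\label{eq:parts}
\ev{QX}=\sum_{A\in\mathcal G}\ev{Y_A^\dagger[\tilde A,X]} .
\end{equation}
We use this identity three times. With $X=I$, it gives $\ev Q=0$. With $X=V$, Eqs.~\eqref{eq:good} and~\eqref{eq:signal} give
\begin{equation}
\ev{QV}\ge4e^{-C(1+\beta)}\norm v^2 .
\end{equation}
Finally, take $X=Q^\dagger$. For $A$ on qubit $i$, Eqs.~\eqref{eq:withV} and~\eqref{eq:filter} give $\norm{Y_A}_{i,3}\le CM_i$ and $\norm{Q_A}_{i,3}\le C\Lambda(\beta\Omega)M_i$. By Eq.~\eqref{eq:pair},
\begin{equation}
\ev{QQ^\dagger}\le\sum_{A,B\in\mathcal G}\norm{Y_A}\,\norm{[\tilde A,Q_B^\dagger]}
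\le C\Lambda(\beta\Omega)\sum_{i,j}\frac{M_iM_j}{N(\dist(i,j))^3}
\le C\Lambda(\beta\Omega)\norm v^2 .
\end{equation}
The Cauchy--Schwarz inequality $|\ev{Q(V-\ev V)}|^2\le\ev{QQ^\dagger}\Var V$ now yields
\begin{equation}
\Var V\ge\frac{e^{-C(1+\beta)}}{\Lambda(\beta\Omega)}\norm v^2 .
\end{equation}
Since $\Omega$ is a constant, the two choices of $\Lambda$ give the two cases of the lemma.\hfill$\square$

\section{Previous work related to our results}
\label{app:related}

The factor $1/2$ for a Haar-random basis goes back to Hayashi's analysis of the covariant measurement~\cite{Hayashi}, and Ref.~\cite{LuSha} proves concentration around it. Zhou and Chen~\cite{ZhouChen} obtain $1/4$ for $3$-designs. Ref.~\cite{YangXiaoZhu} finds the sharp constant for designs of order two and of every odd order from three upward, and Refs.~\cite{YangXiaoZhu,LiLiu} find the value $1/3$ for Clifford measurements. These results cover all pure states, with constants better than ours, but they use entangling measurements.

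For random Pauli measurements, Mao \emph{et al.} obtained a constant fraction for Haar-random pure states, as reviewed in Ref.~\cite{Cho}. Ref.~\cite{Farahmand} observes numerically a fraction near $0.75$ for the transverse-field Ising chain. We know of no earlier bound for a fixed ensemble of single-qubit measurements that covers all gapped ground states in all directions.

Conditioning on all but a few qubits, as in Eq.~\eqref{eq:conditional}, is the idea behind the certification test of Huang, Preskill, and Soleimanifar~\cite{HPS}. Their guarantee depends on the relaxation time of a Markov chain built from the amplitudes. Later work gives constant robustness for typical states~\cite{CLS}, and treats all states using adaptive measurements that depend on the target~\cite{GHO}. Theorem~\ref{th:ground} can also be read as a stability estimate for phase retrieval. For the Gabor transform, Grohs and Rathmair~\cite{GrohsRathmair} control such stability by a Cheeger constant. Our Eq.~\eqref{eq:Dj} adapts the familiar ground-state representation of a Schr\"odinger operator. The new step is to extend $H$ to the space of outcomes, so that its own gap supplies the stability constant.

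Brankov and Tonchev~\cite{BrankovTonchev} showed, for a large class of thermal models, that $\chi_F$ and the thermodynamic susceptibility have the same divergences. Equation~\eqref{eq:additive} carries this comparison over to measurement data.

Lower bounds such as Lemma~\ref{lm:variance} originate in Hamiltonian learning, where they express strong convexity of the log-partition function. The bound of Anshu \emph{et al.}~\cite{AAKS}, which also uses local unitary rotations of the Gibbs state, loses a factor of the volume. Ref.~\cite{HKT} removes this loss at high temperature, and Ref.~\cite{Convexity} proves volume-independent strong convexity. We claim no priority for volume independence. Our proof draws on the commutator tests and Kubo--Martin--Schwinger identities of Refs.~\cite{BLMT,CAN}. A filter with temperature-independent bandwidth was used by Yang~\cite{Yang} to learn lattice Hamiltonians with $e^{O(\beta)}$ dependence. The contribution of Theorem~\ref{th:gibbs} is the resulting comparison of the classical and quantum metrics, including at critical points.

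\end{document}
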